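\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Mc}{{\mathcal M}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[One-sided pressure bounds and slip boundaries]{One-sided pressure bounds and regularity up to a slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Seregin and \v{S}ver\'ak on one-sided pressure bounds to the 3D Navier-Stokes equations in smooth bounded domains with Navier slip conditions and arbitrary friction. A solution stays regular up to the boundary if its pressure is bounded below, or if its Bernoulli function is bounded above. The bounds need not be uniform in time. It suffices that the positive part of the Bernoulli function belong to a scale invariant space $L^q_tL^r_x$ with $q<\infty$, or that the negative part of the pressure belong to any subcritical one.
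\end{abstract}

\maketitle

\section{Introduction}
We show that a viscous fluid in a container with slip walls cannot become singular, inside or at the wall, as long as its pressure is controlled from one side. The container is a bounded connected open set $\Om\subset\Rr^3$ with smooth boundary and outer normal $n$. The equations are
\begin{equation}\label{ns}
\pa_t u+u\cdot\na u-\Delta u+\na p=0,\qquad \na\cdot u=0,\qquad \int_\Om p=0,
\end{equation}
with the Navier conditions
\begin{equation}\label{bc}
u\cdot n=0,\qquad \big(2(Su)n+\alpha u\big)_{\rm tan}=0\qquad\mbox{on }\pa\Om.
\end{equation}
Here $Su$ is the symmetric part of $\na u$, and the friction $\alpha$ is any smooth field of symmetric matrices on $\pa\Om$. We write
\[
h=p+\frac{|u|^2}{2}
\]
for the Bernoulli function. Our result (Theorem \ref{main}) is that a solution which is smooth before time $T$ does not blow up at $T$ if
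\begin{equation}\label{condh}
h_+\in L^q(0,T;L^r(\Om)),\qquad \frac2q+\frac3r=2,\qquad 1\le q<\infty,
\end{equation}
or if
\begin{equation}\label{condp}
p_-\in L^q(0,T;L^r(\Om)),\qquad \frac2q+\frac3r<2.
\end{equation}
In particular, either $p\ge -C$ or $h\le C$ prevents blow up. There is no smallness assumption, and $\Om$ need not be convex.

Criteria on the line $\frac2q+\frac3r=2$ which use the size of $|p|$ are classical \cite{bg}. One-sided criteria are due to Seregin and \v{S}ver\'ak \cite{ss}. They proved regularity for the Cauchy problem in $\Rr^3$ when $p\ge -g$ or $h\le g$. Their $g$ is a constant or, more generally, a function whose local Newtonian potentials are bounded and left continuous in time. An interior version is in \cite{ny}. A space-time norm of $p_-$ was used in \cite{nn}, together with an additional condition on the velocity. None of these results reaches a boundary, and we know of no published criterion that does so using only a one-sided bound on $p$ or $h$.

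The argument of \cite{ss} tests the pressure equation with radial functions, one time at a time, and bounds $R^{-1}\int_{B_R}|u|^2$. Identities of the same kind appear in the theory of steady flows \cite{fr} and, as an equation for spherical averages, in \cite{c}. At a curved wall the radial functions can be made to satisfy the Neumann condition by the reflection of Gr\"uter and Jost \cite{gj}. The more serious difficulty is that viscosity now contributes to the pressure. This contribution has no sign, and it is driven by the trace of $u$, which the energy inequality does not bound at any given time. The fixed time argument therefore does not close, even when $p\ge -C$.

We use instead a weighted average $e(x,R,t)$ of $|u|^2$ alone, with no pressure in it. It is almost increasing in the radius $R$ under either one-sided condition, and it also obeys a local energy balance. We follow it along curves $R=R(t)$ that shrink at a speed adapted to the size of $e$. In this way all errors are integrated in time. The dissipation then makes the monotonicity strict, and $e$ tends to zero at small scales. No partial regularity theory or compactness argument is needed. The proof does not cover no-slip walls, the case of equality in (\ref{condp}), or $q=\infty$ in (\ref{condh}).

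Section 2 defines $e$ and gives two formulas for its derivative in $R$. Section 3 turns them into inequalities and bounds the derivative in $t$. Section 4 integrates these inequalities along shrinking radii, and Section 5 deduces the regularity criteria. The Appendix verifies the properties of the reflection and two pointwise inequalities.

\section{Weighted averages}
Throughout, $T<\infty$ and $(u,p)$ is a solution of (\ref{ns}), (\ref{bc}) which is smooth on $\overline\Om\times[0,T)$. Constants denoted $c$, $C$ are positive and depend only on $\Om$, $\alpha$, $T$, $\|u(0)\|_{L^2}$ and the exponents $q,r$. Integrals and norms are over $\Om$ unless stated otherwise.

Let $\omega=\na\times u$, and let $v$ be tangent to $\pa\Om$. Differentiating $u\cdot n=0$ gives $n\cdot\pa_vu=-u\cdot\pa_vn$. By (\ref{bc}),
\[
v\cdot\pa_nu=-v\cdot\alpha u+u\cdot\pa_vn,\qquad v\cdot(\omega\times n)=-v\cdot\alpha u+2u\cdot\pa_vn .
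\]
Thus the condition $\omega\times n=0$ is a particular case of (\ref{bc}), and in general
\begin{equation}\label{wall}
|\omega\times n|\le C|u|,\qquad |u\cdot\pa_nu|\le C|u|^2\qquad\mbox{on }\pa\Om.
\end{equation}
We put $b(t)=\|u(t)\|_{L^2(\pa\Om)}$. The trace inequality gives $b^2\le C\|u\|_{L^2}\|u\|_{H^1}$, so the energy balance and (\ref{wall}) imply
\begin{equation}\label{energy}
\sup_{t<T}\|u(t)\|_{L^2}^2+\int_0^T\big(\|u\|_{H^1}^2+b^4\big)\,dt\le C.
\end{equation}
Multiplying (\ref{ns}) by $\na\phi$, where $\phi$ is smooth and $\pa_n\phi=0$, and using $-\Delta u=\na\times\omega$, we obtain
\begin{equation}\label{peq}
\int\big(p\,\Delta\phi+u\otimes u:\na^2\phi\big)=\int_{\pa\Om}(n\times\omega)\cdot\na\phi .
\end{equation}

Our test functions are built from a truncated distance $\rho_1$ to a point $x$ and a reflected distance $\rho_2$. They are constructed in the Appendix.

\begin{lemma}\label{geom}
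For every $x\in\overline\Om$ there are functions $\rho_1,\rho_2\ge0$ of $y\in\overline\Om$ whose squares are smooth, with bounds independent of $x$, and which have the following properties. With $\xi_i=\frac12\na\rho_i^2$,
\begin{equation}\label{g1}
c|y-x|\le\rho_1\le C|y-x|,\qquad \rho_2\ge c|y-x|,
\end{equation}
\begin{equation}\label{g2}
|\na\xi_i-I|\le C\rho_i,\qquad \big||\xi_i|^2-\rho_i^2\big|\le C\rho_i^3,
\end{equation}
\begin{equation}\label{g3}
\rho_1=\rho_2\quad\mbox{and}\quad(\xi_1+\xi_2)\cdot n=0\quad\mbox{on }\pa\Om.
\end{equation}
\end{lemma}

We fix $R_0\le1$ such that every point of $\overline\Om$ is the vertex of a cone of height $R_0$ and fixed aperture contained in $\overline\Om$. For $0<R\le R_0$ we set
\[
\chi_i=\frac{R^2}{R^2+\rho_i^2},\qquad \psi_i=\frac{R^2}{(R^2+\rho_i^2)^{3/2}},\qquad k_i=\frac{3R^2}{(R^2+\rho_i^2)^{5/2}},
\]
and
\[
\chi=\chi_1+\chi_2,\qquad W=\psi_1+\psi_2,\qquad k=k_1+k_2,\qquad m=R^2k+\chi .
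\]
Direct calculation gives
\begin{equation}\label{alg}
\na\psi_i=-k_i\xi_i,\qquad R\pa_R\psi_i=k_i\rho_i^2-\psi_i,\qquad 3\psi_i-k_i\rho_i^2=R^2k_i,
\end{equation}
and $\rho_i\psi_i\le\chi_i$. By (\ref{g1}), each of $\chi$, $W$, $k$ is comparable to its first term with $\rho_1$ replaced by $|y-x|$. We have
\begin{equation}\label{dw}
R|\na W|+R^2|\na^2W|\le CW,\qquad \pa_nW=0\ \mbox{ on }\pa\Om.
\end{equation}
Since $\|m\|_{L^1}\le CR^2$ and $\|m\|_{L^\infty}\le CR^{-1}$, we also have
\begin{equation}\label{mnorm}
\|m\|_{L^{r'}}\le CR^{2-\frac3r},\qquad \frac1r+\frac1{r'}=1.
\end{equation}

The quantities we study are
\[
e(x,R,t)=\int|u|^2W\,dy,\qquad D(x,R,t)=\int|\na u|^2W\,dy.
\]
Hardy's inequality $\int|v|^2|y-x|^{-2}dy\le C\|v\|_{H^1}^2$ holds in $\Om$, by extension to $\Rr^3$. As $W\le CR|y-x|^{-2}$, and $W\ge c/R$ on $B(x,R)$,
\begin{equation}\label{ebounds}
\frac cR\int_{\Om\cap B(x,R)}|u|^2\le e(x,R,t)\le CR\|u(t)\|_{H^1}^2 .
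\end{equation}

\begin{lemma}\label{formulas}
There is a vector field $X$, depending on $x$ and $R$, with
\begin{equation}\label{divx}
\na\cdot X\ge m-CR^2,\qquad |\na\cdot X|\le Cm,
\end{equation}
such that
\begin{equation}\label{fp}
R\pa_Re=\sum_i\int k_i|u\times\xi_i|^2+\int p\,\na\cdot X+J_1
\end{equation}
and
\begin{equation}\label{fh}
R\pa_Re=2\sum_i\int k_i(u\cdot\xi_i)^2-2\int h\,\na\cdot X+J_2,
\end{equation}
where $|J_1|+|J_2|\le C\sqrt R\,(1+e)+CRb$.
\end{lemma}

\noindent{\bf Proof.} We take
\[
X=\sum_i(\psi_i+\Lambda\chi_i)\,\xi_i
\]
with a large constant $\Lambda$. By (\ref{g2}) and (\ref{alg}),
\[
\na(\psi_i\xi_i)=\psi_iI-k_i\,\xi_i\otimes\xi_i+O(\chi_i),\qquad \na\cdot(\psi_i\xi_i)=R^2k_i+O(\chi_i).
\]
The terms with $\Lambda$ serve to dominate the last error. Indeed $|\na(\chi_i\xi_i)|\le C\chi_i$ and, because $\rho_i^2\chi_i\le R^2$,
\[
\na\cdot(\chi_i\xi_i)=\chi_i\Big(3-\frac{2\rho_i^2}{R^2+\rho_i^2}+O(\rho_i)\Big)\ge\frac{\chi_i}{2}-CR^2 .
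\]
This gives (\ref{divx}) for a $\Lambda$ that depends only on $\Om$.

Each term of $X$ is a function of $\rho_i^2$ times $\na\rho_i^2$, so $X$ is a gradient. By (\ref{g3}), $X\cdot n=0$ on $\pa\Om$. Also $|X|\le C\chi$. Using $\na\phi=X$ in (\ref{peq}), and (\ref{wall}), we get
\begin{equation}\label{virial}
e-\sum_i\int k_i(u\cdot\xi_i)^2+\int p\,\na\cdot X=O(J),
\end{equation}
where
\[
J=\int|u|^2\chi+\int_{\pa\Om}|u|\chi .
\]
On the other hand, (\ref{alg}) gives
\begin{equation}\label{dre}
R\pa_Re=\sum_i\int k_i\rho_i^2|u|^2-e .
\end{equation}
Replacing $\rho_i^2$ by $|\xi_i|^2$ here costs $O(J)$, and then adding (\ref{virial}) yields (\ref{fp}) with $J_1=O(J)$. Next, by (\ref{alg}) and (\ref{dre}),
\[
\int|u|^2\,\na\cdot X=3e-\sum_i\int k_i\rho_i^2|u|^2+O(J)=2e-R\pa_Re+O(J).
\]
Substituting $p=h-\frac12|u|^2$ in (\ref{virial}) now yields (\ref{fh}) with $J_2=O(J)$.

Finally, $\chi_i\le\sqrt R\,\psi_i$ where $R^2+\rho_i^2\le R$, and $\chi_i\le R$ elsewhere. Moreover $\|\chi\|_{L^2(\pa\Om)}\le CR$. With (\ref{energy}) this gives $J\le C\sqrt R(1+e)+CRb$. \qed

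\begin{rem}
In the whole space one can take $\rho_1=|y-x|$ and omit $\rho_2$ and $\Lambda$, and then there are no errors. In that case (\ref{virial}) is a weighted integral of the radial identities of \cite{ss,c}.
\end{rem}

\section{Monotonicity and bounds}
We treat the two formulas together. In the \emph{pressure case} we put
\[
f=p,\qquad Q_i=|u\times\xi_i|^2,
\]
and in the \emph{Bernoulli case} we put
\[
f=-2h,\qquad Q_i=2(u\cdot\xi_i)^2 .
\]
We fix $\frac32<r\le\infty$ and write
\[
N(t)=\|f_-(t)\|_{L^r},\qquad \mu=2-\frac3r\in(0,2].
\]
The good terms and the errors are collected in
\[
Z=\sum_i\int k_iQ_i+\int f_+m,\qquad \Ec=\sqrt R\,(1+e)+Rb+R^\mu N .
\]

\begin{prop}\label{mono}
There are constants $c_0,\ep_0>0$ such that, in both cases and for all $0\le\ep\le\ep_0$,
\begin{equation}\label{monoineq}
R\pa_Re\ge\frac12Z+c_0\ep^3e-\ep^4R^2D-C\Ec .
\end{equation}
\end{prop}

\noindent{\bf Proof.} In both cases $\int f\le0$. Since $R^2\le Cm$, it follows from (\ref{mnorm}) that
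\[
R^2\int f_+\le R^2\int f_-\le C\int f_-m\le CR^\mu N .
\]
Lemma \ref{formulas} therefore gives
\begin{equation}\label{twosided}
Z-C\Ec\le R\pa_Re\le CZ+C\Ec .
\end{equation}
This proves (\ref{monoineq}) for $\ep=0$.

Let $0<\ep<1$. We keep $x$ and $t$ fixed and display only the radius. The functions $\chi_i$, $R\psi_i$ and $R^3k_i$ increase with $R$. Hence, for $s\le R$,
\[
Z(s)+\Ec(s)\le(R/s)^3\big(Z(R)+\Ec(R)\big).
\]
Integrating the upper bound in (\ref{twosided}) from $\ep R$ to $R$, we find
\[
e(R)\le e(\ep R)+C\ep^{-3}\big(Z(R)+\Ec(R)\big).
\]
The ratio of the weights $\psi_i$ at radii $\ep R$ and $R$ is
\[
\ep^2\Big(\frac{R^2+\rho_i^2}{\ep^2R^2+\rho_i^2}\Big)^{3/2}\le\ep\Big(1+\frac{R^2}{\rho_i^2}\Big).
\]
Hardy's inequality for $u\sqrt W$, with (\ref{g1}) and (\ref{dw}), then gives
\[
e(\ep R)\le C\ep\big(e(R)+R^2D(R)\big).
\]
For $\ep\le\ep_0$ the term $C\ep e(R)$ can be absorbed, and we obtain
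\[
2c_0\ep^3e\le Z+\Ec+\ep^4R^2D .
\]
We use this for one half of $Z$ in the lower bound of (\ref{twosided}). \qed

\medskip
To bound the time derivative of $e$ we introduce
\[
A(t)=1+\sup\{e(x,R,t):\ x\in\overline\Om,\ 0<R\le R_0\}.
\]
By (\ref{ebounds}), $A$ is bounded on compact subsets of $[0,T)$. Let $\Mc_s$ be the maximal operator over balls of radius at most $s$, acting on functions extended by zero outside $\Om$. For $y\in\Om$ and $0<s\le R_0$ we have
\begin{equation}\label{pt1}
|u(y)|\le Cs\,\Mc_s(\na u)(y)+\frac Cs\sqrt{e(y,s,t)},
\end{equation}
\begin{equation}\label{pt2}
|u(y)|+s|\na u(y)|\le Cs^2\Mc_s(\na^2u)(y)+\frac Cs\sqrt{e(y,s,t)} .
\end{equation}
These are checked in the Appendix. We use them by optimizing in $s$, as in \cite{hedberg}.

\begin{prop}\label{hbound}
For all $x,R,t$ there is a number $\bar c$ such that
\begin{equation}\label{hl2}
R^2\int k\,|h-\bar c|^2\le CA\Big(D+\frac e{R^2}\Big)+Cb^2 .
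\end{equation}
\end{prop}

\noindent{\bf Proof.} We first show that
\begin{equation}\label{quartic}
\int|u|^4W\le CA\Big(D+\frac e{R^2}\Big).
\end{equation}
Let $G=\Mc_R(\na u)+|u|/R$. The inequality $|u|\le C(sG+\sqrt A/s)$ holds for $s\le R$ by (\ref{pt1}), and trivially for $s>R$. Minimizing in $s$ gives $|u|^4\le CAG^2$. The weight $W$ varies by a bounded factor on balls of radius $3R$, so $\Mc_R$ is bounded on $L^2(W)$, uniformly in $x$ and $R$. This proves (\ref{quartic}). Since $R^2k\le3W$, it remains to bound the pressure.

Let $s_j=2^jR$ and $B_j=\Om\cap B(x,s_j)$. We take a smooth partition of unity $(\zeta_l)_{l\ge0}$, where $\zeta_l$ is supported in $B(x,s_{l+1})$ and, for $l\ge1$, vanishes in $B(x,s_{l-1})$. Put $F_l=\zeta_l\,u\otimes u$. Only finitely many $F_l$ are nonzero. Let $P_l$ be the solution with mean zero of
\[
-\Delta P_l=\na\cdot(\na\cdot F_l),\qquad \pa_nP_l=-n\cdot(\na\cdot F_l)-{\rm div}_{\pa\Om}(F_ln)_{\rm tan}.
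\]
It is smooth, and $\int P_l\Delta\phi=-\int F_l:\na^2\phi$ whenever $\pa_n\phi=0$. By duality and the $H^2$ estimate for the Neumann problem,
\[
\|P_l\|_{L^2}^2\le C\|F_l\|_{L^2}^2\le CR\,2^{3l}\int|u|^4W .
\]
For $l\ge1$, $P_l$ is harmonic in $B_{l-1}$, and its normal derivative vanishes on $\pa\Om\cap B(x,s_{l-1})$. The local Lipschitz estimate for this problem gives
\[
|P_l(x)|\le Cs_l^{-3/2}\|P_l\|_{L^2},\qquad |P_l(y)-P_l(x)|\le C|y-x|\,s_l^{-5/2}\|P_l\|_{L^2}
\]
for $y\in B_{l-2}$. We set $\bar c_0=0$ and $\bar c_l=P_l(x)$ for $l\ge1$. Then, for all $j,l\ge0$,
\[
\int_{B_j}|P_l-\bar c_l|^2\le C\min\{2^{5(j-l)},2^{3(j-l)}\}\,\|P_l\|_{L^2}^2 .
\]
Because $R^2k\le CR^{-1}\sum_{j\ge0}2^{-5j}{\bf 1}_{B_j}$, we deduce
\[
R^2\int k|P_l-\bar c_l|^2\le\frac CR(l+1)2^{-5l}\|P_l\|_{L^2}^2\le C(l+1)4^{-l}\int|u|^4W .
\]
We sum the square roots. With $P=\sum P_l$ and $\bar c=\sum\bar c_l$ this gives
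\[
R^2\int k|P-\bar c|^2\le C\int|u|^4W.
\]

The difference $p-P$ is the viscous part of the pressure; compare \cite{mr}. It has mean zero. If $\pa_n\phi=0$, then by (\ref{peq}) and (\ref{wall})
\[
\Big|\int(p-P)\Delta\phi\Big|\le Cb\,\|\na\phi\|_{L^2(\pa\Om)}\le Cb\,\|\Delta\phi\|_{L^{3/2}}.
\]
Here we used the trace embedding of $W^{1,3/2}(\Om)$ in $L^2(\pa\Om)$ and the $W^{2,3/2}$ estimate for the Neumann problem \cite{adn}. Thus $\|p-P\|_{L^3}\le Cb$. By (\ref{mnorm}), $\|R^2k\|_{L^3}\le C$, and so $R^2\int k|p-P|^2\le Cb^2$. \qed

\begin{prop}\label{evol}
Let $Y=\sum_i\int k_i(u\cdot\xi_i)^2$. There is a constant $C_1$ such that
\begin{equation}\label{dte}
\pa_te+D\le\frac{C_1}{R^2}\,(e+AY)+b^2 .
\end{equation}
We always have $Y\le Ce$. In the Bernoulli case we also have $Y\le Z$.
\end{prop}

\noindent{\bf Proof.} We multiply (\ref{ns}) by $2uW$ and integrate. Since $\pa_nW=0$ and $\int u\cdot\na W=0$,
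\[
\pa_te+2D=\int|u|^2\Delta W+2\int_{\pa\Om}W\,u\cdot\pa_nu+2\int(h-\bar c)\,u\cdot\na W .
\]
The first term on the right is at most $Ce/R^2$. By (\ref{wall}) and the trace inequality for $u\sqrt W$, the second is at most $\frac12D+Ce/R^2$. In the third we use $\na W=-\sum k_i\xi_i$, the Schwarz inequality, (\ref{hl2}) and $A\ge1$. It is at most
\[
\frac CR\Big(D+\frac e{R^2}+b^2\Big)^{1/2}(AY)^{1/2}\le\frac12\Big(D+\frac e{R^2}+b^2\Big)+\frac{CAY}{R^2}.
\]
This proves (\ref{dte}). The bounds on $Y$ follow from $k_i|\xi_i|^2\le C\psi_i$ and from the definition of $Z$. \qed

\section{Bounds along shrinking radii}
We fix $0\le T_0<T$, $x\in\overline\Om$, $t_*\in[T_0,T)$ and $0<R_*\le R_0$, and we write $\tau=t_*-t$. Given a continuous decreasing function $R(t)$ with $R(t_*)=R_*$, let $t_0$ be the first time in $[T_0,t_*]$ at which $R(t)\le R_0$. Either $t_0=T_0$ or $R(t_0)=R_0$. By (\ref{ebounds}) in the first case and (\ref{energy}) in the second,
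\begin{equation}\label{start}
e(x,R(t_0),t_0)\le CR(t_0)M_0,\qquad M_0=1+\|u(T_0)\|_{H^1}^2 .
\end{equation}
On $[t_0,t_*]$ we consider
\[
\frac{de}{dt}=\frac d{dt}e(x,R(t),t)=\pa_te-\frac{|\dot R|}{R}\,R\pa_Re .
\]
The constants in this section do not depend on $T_0$, $x$, $t_*$, $R_*$ or $N$.

\begin{prop}\label{sub}
In either case, suppose that $r<\infty$ and that $N\in L^q(0,T)$ with $\frac2q<\mu$. Then $A$ is bounded on $[0,T)$.
\end{prop}

\noindent{\bf Proof.} We take $T_0=0$ and choose $0<\sigma<\frac12$ with $(1-\sigma)\mu>\frac2q$. Let $T_1<T$, let $\bar A=\sup_{[0,T_1]}A$, and let $t_*\le T_1$. We use the radius
\[
R(t)^2=R_*^2+\bar A\,\tau^{1-\sigma}.
\]
Then $\bar A/R^2\le\tau^{\sigma-1}$. From (\ref{dte}), $Y\le Ce$, and (\ref{monoineq}) with $\ep=0$,
\[
\frac{de}{dt}\le C\big(\tau^{\sigma-1}+R^{-1/2}|\dot R|\big)e+b^2+C\big(R^{-1/2}+b+NR^{\mu-1}\big)|\dot R| .
\]
The time integrals of $\tau^{\sigma-1}$, $R^{-1/2}|\dot R|$ and $b^2$ are bounded independently of $\bar A$. For $0<\lambda<2$ we have
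\[
R^{\lambda-1}|\dot R|\le\bar A^{\lambda/2}\,\tau^{\frac{(1-\sigma)\lambda}{2}-1}.
\]
By the choice of $\sigma$, the power of $\tau$ belongs to $L^{4/3}(0,T)$ when $\lambda=1$, and to $L^{q'}(0,T)$ when $\lambda=\mu$. Gronwall's and H\"older's inequalities, with (\ref{energy}) and (\ref{start}), bound $e(x,R_*,t_*)$. Taking the supremum over $x$, $R_*$ and $t_*$, we get
\[
\bar A\le C\big(M_0+\bar A^{1/2}+\bar A^{\mu/2}\|N\|_{L^q(0,T)}\big).
\]
Since $\mu<2$, this bounds $\bar A$ independently of $T_1$. \qed

\medskip
The next estimate uses the term $c_0\ep^3e$ in (\ref{monoineq}), and it holds at the scale invariant exponent.

\begin{prop}\label{parab}
Let $q=2/\mu$. There is a constant $\kappa\ge1$ with the following property. Suppose that $A\le\bar A$ on $[T_0,t_*]$. Put $K=\kappa\bar A$ in the Bernoulli case and $K=\kappa\bar A^4$ in the pressure case, and let
\[
\gamma=\frac{c_0}{2}K^{-3/4},\qquad R(t)^2=R_*^2+2K\tau .
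\]
Then $\gamma\le\frac14$ and
\begin{equation}\label{decay}
e(x,R_*,t_*)\le CR_*^\gamma\big(M_0+K^{3/8}\big)+C\int_{t_0}^{t_*}gN\,dt,
\end{equation}
where $g=K(R_*/R)^\gamma R^{\mu-2}$ satisfies
\begin{equation}\label{gbounds}
\|g\|_{L^{q'}(t_0,t_*)}\le CK,\qquad g\le KR_*^\gamma\,\tau^{-9/8}.
\end{equation}
\end{prop}

\noindent{\bf Proof.} Now $|\dot R|/R=K/R^2$. We take $\ep=K^{-1/4}$. If $\kappa$ is large, then $\ep\le\ep_0$ and $\gamma\le\frac14$. When we combine (\ref{dte}) and (\ref{monoineq}) the terms containing $D$ cancel, and we are left with
\[
\frac{de}{dt}\le\frac1{R^2}\Big(C_1(e+\bar AY)-\frac K2Z-c_0K^{1/4}e\Big)+b^2+\frac{CK}{R^2}\,\Ec .
\]
For large $\kappa$ we have
\[
C_1(e+\bar AY)\le\frac K2Z+\frac{c_0}2K^{1/4}e .
\]
In the Bernoulli case this follows from $Y\le Z$, and in the pressure case from $Y\le Ce$. As $\frac{c_0}2K^{1/4}=\gamma K$, the function $z=R^{-\gamma}e$ obeys
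\[
\frac{dz}{dt}\le CKR^{-3/2}z+R^{-\gamma}b^2+CKR^{-\gamma}\big(R^{-3/2}+bR^{-1}+NR^{\mu-2}\big).
\]
We have $K\,dt=R\,|dR|$ and $R\le1$, so
\[
\int_{t_0}^{t_*}KR^{-3/2}dt\le\int_{t_0}^{t_*}KR^{-3/2-\gamma}dt\le4 .
\]
Also $R\ge\sqrt{K\tau}$, so by (\ref{energy})
\[
\int_{t_0}^{t_*}\big(R^{-\gamma}b^2+KbR^{-1-\gamma}\big)dt\le\int_{t_0}^{t_*}\big(\tau^{-1/8}b^2+K^{3/8}\tau^{-5/8}b\big)dt\le CK^{3/8}.
\]
By (\ref{start}), $z(t_0)\le CM_0$. Gronwall's inequality now gives (\ref{decay}).

The second bound in (\ref{gbounds}) follows from $R^{\mu-2-\gamma}\le R^{-9/4}\le\tau^{-9/8}$. If $q=1$, the first is just $g\le K$. If $q>1$, then $(\mu-2)q'=-2$ and
\[
\int_{t_0}^{t_*}g^{q'}dt\le K^{q'-1}\int_{R_*}^\infty\Big(\frac{R_*}{R}\Big)^{\gamma q'}\frac{dR}R=\frac{K^{q'-1}}{\gamma q'}\le CK^{q'}.
\]
This completes the proof. \qed

\begin{prop}\label{vanish}
If (\ref{condh}) or (\ref{condp}) holds, then there is $T_0<T$ such that
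\begin{equation}\label{small}
\lim_{R\to0}\ \sup\{e(x,R,t):\ x\in\overline\Om,\ T_0\le t<T\}=0 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} We first show that $A$ is bounded. Under (\ref{condp}) we work in the pressure case. We may assume $r<\infty$, because $\Om$ is bounded and the inequality in (\ref{condp}) is strict. Then Proposition \ref{sub} applies, and we take $T_0=0$.

Under (\ref{condh}) we work in the Bernoulli case. Let $T_0<T_1<T$ and $\bar A=\sup_{[T_0,T_1]}A$. Taking the supremum in (\ref{decay}), with $K=\kappa\bar A$, we get
\[
\bar A\le C\big(M_0+\bar A^{3/8}\big)+C\bar A\,\|N\|_{L^q(T_0,T)} .
\]
Since $q<\infty$, we can fix $T_0$ so that the last term is at most $\frac12\bar A$. Then $\bar A$ is bounded independently of $T_1$.

In both cases we now have a bound $\bar A$ for $A$ on $[T_0,T)$, and $N\in L^{2/\mu}(0,T)$. We apply Proposition \ref{parab} with this $\bar A$, so that $K$ and $\gamma$ are fixed. Let $\lambda>0$. Splitting the integral in (\ref{decay}) at $\tau=\lambda$ and using (\ref{gbounds}),
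\[
e(x,R_*,t_*)\le CR_*^\gamma\big(M_0+K^{3/8}+K\lambda^{-9/8}\|N\|_{L^1(0,T)}\big)+CK\sup_{|I|\le\lambda}\|N\|_{L^{2/\mu}(I)},
\]
where $I$ runs over subintervals of $(0,T)$. We let first $R_*\to0$ and then $\lambda\to0$. The last term tends to zero because $2/\mu<\infty$. \qed

\section{Regularity criteria}
\begin{thm}\label{main}
Let $\Om\subset\Rr^3$ be a bounded connected open set with smooth boundary, and let $\alpha$ be a smooth field of symmetric matrices on $\pa\Om$. Let $(u,p)$ be a solution of (\ref{ns}), (\ref{bc}) which is smooth on $\overline\Om\times[0,T)$, with $T<\infty$. Assume that one of the following holds:
\[
\Big(p+\frac{|u|^2}2\Big)_+\in L^q(0,T;L^r(\Om)),\qquad\frac2q+\frac3r=2,\qquad1\le q<\infty,
\]
\[
p_-\in L^q(0,T;L^r(\Om)),\qquad\frac2q+\frac3r<2 .
\]
Then
\[
\sup_{0\le t<T}\|u(t)\|_{H^1(\Om)}<\infty .
\]
\end{thm}

\noindent{\bf Proof.} In the whole space it is well known that smallness of a critical Morrey norm gives regularity \cite{kato}. We give a direct argument in $\Om$. Let $\eta>0$. By (\ref{small}) there is $R_1\le R_0$ such that $e(y,s,t)\le\eta^2$ for all $y$, all $s\le R_1$ and all $t\in[T_0,T)$. We put
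\[
G=\Mc_{R_1}(\na^2u)+\eta R_1^{-3}
\]
and use (\ref{pt2}) with $s=(\eta/G(y))^{1/3}\le R_1$. This gives $|u|\le C\eta/s$ and $|\na u|\le C\eta/s^2$, hence $|u||\na u|\le C\eta G$. By the maximal theorem,
\begin{equation}\label{nonlin}
\|u\cdot\na u\|_{L^2}\le C\eta\|u\|_{H^2}+C\eta^2R_1^{-3}.
\end{equation}

Smooth divergence-free fields satisfying (\ref{bc}) obey the Stokes estimate
\[
\|u\|_{H^2}\le C\big(\|-\Delta u+\na p\|_{L^2}+\|u\|_{H^1}\big).
\]
See \cite{ssc,bdv}; the term $\alpha u$ is treated as a prescribed tangential stress in $H^{1/2}(\pa\Om)$. We insert (\ref{ns}) and (\ref{nonlin}) and fix $\eta$ small. This yields
\[
\|u\cdot\na u\|_{L^2}\le\frac12\|\pa_tu\|_{L^2}+C\|u\|_{H^1}+CR_1^{-3}.
\]
Multiplying (\ref{ns}) by $\pa_tu$ and using (\ref{bc}), we obtain on $[T_0,T)$
\begin{align*}
\frac d{dt}\Big(\|Su\|_{L^2}^2+\frac12\int_{\pa\Om}\alpha u\cdot u\Big)&=-\|\pa_tu\|_{L^2}^2-\int(u\cdot\na u)\cdot\pa_tu\\
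&\le C\|u\|_{H^1}^2+CR_1^{-6}.
\end{align*}
The right side is integrable by (\ref{energy}). By Korn's inequality, the trace inequality and (\ref{energy}), the quantity being differentiated is at least $c\|u\|_{H^1}^2-C$. \qed

\medskip
The time of existence of a strong solution is bounded below in terms of the $H^1$ norm of its data, so under the assumptions of the theorem the solution continues past $T$. The choice $r=\infty$ describes the extreme values of $h$ and $p$ at a singularity.

\begin{cor}
If $\|u(t)\|_{H^1}$ is unbounded as $t\to T$, then
\[
\int_0^T\max_{\overline\Om}\Big(p+\frac{|u|^2}2\Big)\,dt=\infty,
\]
and, for every $0\le\theta<1$,
\[
\liminf_{t\to T}\ (T-t)^\theta\min_{\overline\Om}p=-\infty .
\]
\end{cor}

\noindent{\bf Proof.} Since $\int h\ge0$, we have $\max h=\|h_+\|_{L^\infty}$, and the first statement is the case $q=1$ of (\ref{condh}). If the second failed, then $p_-$ would belong to $L^q(0,T;L^\infty)$ for some $q>1$, which is (\ref{condp}). \qed

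\begin{rem}
The strict inequality in (\ref{condp}) was used only to bound $A$. If $R^{-1}\int_{\Om\cap B(x,R)}|u|^2$ is already known to be bounded, the proof also works for $p_-\in L^q_tL^r_x$ with $\frac2q+\frac3r=2$ and $q<\infty$. The Bernoulli case needs no such assumption because the energy flux involves only the radial velocities $u\cdot\xi_i$, and these are what (\ref{fh}) controls.
\end{rem}

\begin{rem}
Up to Proposition \ref{vanish}, the boundary conditions enter only through $u\cdot n=0$ and (\ref{wall}). At a no-slip wall the first inequality in (\ref{wall}) fails. The right side of (\ref{peq}) then has the same scaling as the left side, and it can no longer be treated as an error.
\end{rem}

\section{Appendix}
We first prove Lemma \ref{geom}, using the reflection of \cite{gj}. Let $d(y)$ be the distance from $y$ to $\pa\Om$. We choose $\delta>0$ so that the nearest point projection $\pi$ onto $\pa\Om$ is smooth on $\{y\in\Rr^3:d(y)<5\delta\}$. For $y\in\overline\Om$ with $d(y)<4\delta$ we put $y^*=2\pi(y)-y$. The distance from $y^*$ to $\overline\Om$ equals $d(y)$. Hence, for $x\in\overline\Om$,
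\begin{equation}\label{refl}
d(y)\le|y^*-x|,\qquad |y-x|\le|y^*-x|+2d(y)\le3|y^*-x| .
\end{equation}
Let $\vartheta$ be smooth and nondecreasing, with $\vartheta(s)=s$ for $s\le\delta$ and $\vartheta(s)=2\delta$ for $s\ge3\delta$. We define
\[
\rho_1(y)=\vartheta(|y-x|),\qquad \rho_2(y)=\vartheta(|y^*-x|),
\]
and we set $\rho_2=2\delta$ where $d\ge4\delta$. By (\ref{refl}), $\rho_2=2\delta$ already where $d\ge3\delta$. So $\rho_1^2$ and $\rho_2^2$ are smooth, uniformly in $x$. The bounds (\ref{g1}) follow from (\ref{refl}) and the boundedness of $\Om$.

The bounds (\ref{g2}) are trivial where $\rho_i\ge\delta$. Where $\rho_1<\delta$ we have $\xi_1=y-x$. Where $\rho_2<\delta$ we have
\[
\xi_2=L^T(y^*-x),\qquad \na\xi_2=L^TL+O(\rho_2),
\]
with $L$ the Jacobian matrix of $y\mapsto y^*$. On $\pa\Om$ we have $L=I-2n\otimes n$, which is orthogonal. Therefore $L^TL=I+O(d)$, and $d\le\rho_2$ by (\ref{refl}). This gives (\ref{g2}). On $\pa\Om$ we also have $y^*=y$ and $Ln=-n$, which gives (\ref{g3}).

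We turn to (\ref{pt1}) and (\ref{pt2}). Let $\Gamma$ be an open cone of the fixed aperture, with vertex $0$ and contained in the unit ball, such that $y+R_0\Gamma\subset\Om$. For $z\in\Gamma$ and $s\le R_0$,
\[
u(y+sz)=u(y)+s\int_0^1(z\cdot\na)u(y+\lambda sz)\,d\lambda
\]
and
\[
u(y+sz)=u(y)+s(z\cdot\na)u(y)+s^2\int_0^1(1-\lambda)(z\cdot\na)^2u(y+\lambda sz)\,d\lambda .
\]
We average the first identity over $\Gamma$. We integrate the second against four bounded functions on $\Gamma$ that are dual to $1,z_1,z_2,z_3$. For each $\lambda$, the remainders contribute at most $Cs\Mc_s(\na u)(y)$ and $Cs^2\Mc_s(\na^2u)(y)$, respectively. By (\ref{ebounds}), the left sides contribute at most
\[
\frac C{s^3}\int_{\Om\cap B(y,s)}|u|\le\frac Cs\sqrt{e(y,s,t)} .
\]
This proves both inequalities.

\end{document}
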